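# Large and symmetric, one argument at a time: a short proof of the Klyachko–Milentyeva theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Klyachko–Milentyeva theorem on invariant elements with multilinear properties, including its codimension estimate. The proof is an induction on the number of arguments of the property. We also show that the original statement needs a proviso for general semigroups of endomorphisms. For automorphisms, and hence in all the original applications, the proviso is automatic.

## 0. Introduction

The subject of this note goes back to the following fact.

**Khukhro–Makarenko theorem** [KhM07]. *An outer commutator law that holds in some finite-index subgroup of a group also holds in some characteristic subgroup of finite index.*

Here a law is *outer* if it is a bracketed commutator in distinct letters. Nilpotency of a given class is an example, and so is solvability of a given length.

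Klyachko and Melnikova [KlM09] found a short proof with an explicit estimate, and [KhKMM09] carried it over to multi-operator groups. Klyachko and Milentyeva [KlMi15] then replaced subgroups by elements of a semilattice and the law by a multilinear predicate. Their main theorem applies at once to groups, algebras and graphs. Other methods give better estimates in special cases, such as abelian subgroups of finite groups [ChD89] and cofinite subsets of a set [KL21]. For the general theorem, the only proof we know of is that of [KlMi15], which follows [KlM09].

That proof starts from an element $N$ with $\mathcal P(N,\dots,N)$. It forms the supremum $G$ and the infimum $M$ of suitably chosen images of $N$, and obtains $\mathcal P(M,\dots,M,G)$. **We borrow this first step, which is due to [KlM09].** The original argument then goes through further rounds, renewing all the arguments of $\mathcal P$ each time. For this it needs a lemma on tuples of the form $(X,\dots,X,Y,\dots,Y)$, a descending chain of subsemilattices in which to apply the lemma, and parallel sequences of elements and estimates.

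Our observation is that one can stop after the first step. If $G$ is left in the last place for good, then the other places form an instance of *the same theorem with one argument fewer*. The lemma, the subsemilattices and the sequences all disappear. The resulting element and estimate are the same as before.

Section 1 contains the whole proof and uses no outside results.

Section 2 concerns a correction. The theorem is stated in [KlMi15] for an arbitrary semigroup of endomorphisms, and in that generality it is false: there is a four-element counterexample. We therefore state explicitly a condition $(*)$ that the original proof uses tacitly. It holds automatically for automorphisms, for surjective endomorphisms, and whenever there is a strictly monotone codimension. Apart from this correction, the theorem is proved exactly as stated in [KlMi15].

Section 3 is independent of the proof in Section 1. It shows that even the borrowed step can be avoided if no estimate is wanted.

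## 1. The main theorem

We use the terminology of [KlMi15]. A *Noetherian directed semilattice* is a partially ordered set $\mathcal L$ in which any two elements have a supremum and a common lower bound, and there are no infinite strictly increasing chains.

In such a set, every nonempty subset has a supremum, and it equals the supremum of a finite subset: take a maximal element among the suprema of finite subsets. Applying this to the common lower bounds of two elements, we see that $\mathcal L$ is a lattice. From now on, $\inf$ means the greatest lower bound.

An *endomorphism* of $\mathcal L$ is a map that preserves suprema of pairs, and hence the order. Let $\Phi$ be a nonempty semigroup of endomorphisms. An element $X$ is *$\Phi$-invariant* if $\varphi(X)\le X$ for all $\varphi\in\Phi$. A predicate $\mathcal P(X_1,\dots,X_t)$ on $\mathcal L$ is called

- *monotone* if it remains true when its arguments are decreased;
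- *multilinear* if, in each place, $\mathcal P(\dots,X,\dots)$ and $\mathcal P(\dots,Y,\dots)$ together imply $\mathcal P(\dots,\sup(X,Y),\dots)$, the other arguments being fixed;
- *$\Phi$-invariant* if $\mathcal P(X_1,\dots,X_t)$ implies $\mathcal P(\varphi(X_1),\dots,\varphi(X_t))$ for all $\varphi\in\Phi$.

A *$\Phi$-codimension* is a function $\operatorname{codim}\colon\mathcal L\to\mathbb R$ such that

- **(C1)** $X\ge Y$ implies $\operatorname{codim}X\le\operatorname{codim}Y$;
- **(C2)** $\operatorname{codim}\varphi(X)\le\operatorname{codim}X$ for all $\varphi\in\Phi$;
- **(C3)** $\operatorname{codim}\inf(X,Y)\le\operatorname{codim}X+\operatorname{codim}Y$;
- **(C4)** every nonempty family $\mathcal N\subseteq\mathcal L$ has a subfamily with the same supremum and at most $1+\max_{X\in\mathcal N}\operatorname{codim}X$ members.

In [KlMi15], (C3) is required for *some* lower bound of $X$ and $Y$; by (C1), this is the same condition. We use (C4) only for finite families. Taking $X=Y$ in (C3) shows that codimensions are nonnegative. Let $f(x)=x(x+1)$, and write $f^k$ for its $k$th iterate, with $f^0(x)=x$.

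**Main theorem.** *Let $\mathcal L$ and $\Phi$ be as above, and let $\mathcal P$ be a monotone, multilinear, $\Phi$-invariant predicate of $t\ge1$ arguments. Assume that*

$(*)$ *$\mathcal P$ stays $\Phi$-invariant when some of its arguments are fixed at $\Phi$-invariant values.*

*(This is automatic if $\Phi$ consists of automorphisms; see Section 2.) If $\mathcal P(N,\dots,N)$ holds, then there is an element $H\in\mathcal L$ such that*

1. *$\mathcal P(H,\dots,H)$ holds;*
2. *$H$ is $\Phi$-invariant;*
3. *$H\le J$ for every upper bound $J$ of the set $\Phi N=\{\varphi(N):\varphi\in\Phi\}$;*
4. *if $\Phi$ consists of lattice endomorphisms, then $H$ lies in the sublattice generated by $\Phi N$;*
5. *$\operatorname{codim}H\le f^{t-1}(\operatorname{codim}N)$ for every $\Phi$-codimension.*

**Proof.** We use induction on $t$. Choose $N_1,\dots,N_r\in\Phi N$ having the same supremum as $\Phi N$, with $r$ as small as possible, and put
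$$G=\sup(N_1,\dots,N_r),\qquad M=\inf(N_1,\dots,N_r).$$
The element $G$ is $\Phi$-invariant, because every $\varphi(N_i)$ belongs to $\Phi N$. Given a codimension, put $c=\operatorname{codim}N$. Then $\operatorname{codim}N_i\le c$ by (C2), so $r\le c+1$ by (C4) and the minimality of $r$. By (C1) and (C3),
$$\operatorname{codim}G\le c,\qquad \operatorname{codim}M\le rc\le f(c).$$
For each $i$, invariance gives $\mathcal P(N_i,\dots,N_i)$, and then monotonicity gives $\mathcal P(M,\dots,M,N_i)$. Linearity in the last argument yields
$$\mathcal P(M,\dots,M,G).$$

If $t=1$, take $H=G$. If $t>1$, consider the predicate $\mathcal P(X_1,\dots,X_{t-1},G)$ of $t-1$ arguments. It is monotone and multilinear. Since $\mathcal P$ satisfies $(*)$, the new predicate is $\Phi$-invariant and satisfies $(*)$ too. Let $H$ be the element that the induction hypothesis provides for this predicate and $M$.

Assertion 2 is inherited. Since $\varphi(M)\le\varphi(G)\le G$ for all $\varphi\in\Phi$, assertion 3 for $M$ gives $H\le G$, which is assertion 3 for $N$. So $\mathcal P(H,\dots,H,G)$ implies assertion 1 by monotonicity. In the situation of assertion 4, each $\varphi(M)=\inf_i\varphi(N_i)$ lies in the sublattice generated by $\Phi N$, and therefore so does $H$. Finally, $f$ increases on $[0,\infty)$, so
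$$\operatorname{codim}H\le f^{t-2}(\operatorname{codim}M)\le f^{t-1}(c).\qquad\blacksquare$$

## 2. Semigroups of endomorphisms

Suppose that $\Phi$ *fixes* its invariant elements, that is, $\varphi(G)=G$ for all $\varphi\in\Phi$ and all $\Phi$-invariant $G$. Then $(*)$ is a special case of the $\Phi$-invariance of $\mathcal P$.

This is so when $\Phi$ is a group of automorphisms, because $\varphi(G)\le G$ and $\varphi^{-1}(G)\le G$ force equality. All applications in [KlMi15] are of this kind. Here are two wider classes.

**Proposition.** *The semigroup $\Phi$ fixes its invariant elements, and hence $(*)$ is automatic, in each of the following cases:*

a) *$\Phi$ consists of surjective endomorphisms;*

b) *there is a $\Phi$-codimension such that $X>Y$ implies $\operatorname{codim}X<\operatorname{codim}Y$.*

**Proof.** Let $\varphi\in\Phi$ and $\varphi(G)\le G$. In case b), the strict inequality $\varphi(G)<G$ would contradict (C2).

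In case a), choose elements $X_0=G,X_1,X_2,\dots$ with $\varphi(X_{i+1})=X_i$. As $\mathcal L$ is Noetherian, $X_{n+1}\le\sup(X_0,\dots,X_n)$ for some $n$. Applying $\varphi^{n+1}$, we get
$$G\le\sup\bigl(\varphi^{n+1}(G),\dots,\varphi(G)\bigr)=\varphi(G).\qquad\blacksquare$$

Case b) covers the logarithm of the index, the codimension of a subspace, and the cardinality of the complement.

The proof in [KlMi15] (we refer to the arXiv text) relies on $(*)$ from the second application of its Lemma 1 onwards. In our notation, it needs $\mathcal P(\varphi(M),\dots,\varphi(M),G)$ at that point. Invariance supplies only $\mathcal P(\varphi(M),\dots,\varphi(M),\varphi(G))$, which is weaker when $\varphi(G)<G$. No other argument can close this gap.

**Example.** *Without $(*)$, the main theorem fails already for $t=2$.*

Let $\mathcal L$ be the lattice of subsets of $\{a,b\}$. Let $\Phi$ consist of the two constant maps $X\mapsto\{a\}$ and $X\mapsto\{b\}$; they form a semigroup of lattice endomorphisms. Put
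$$\mathcal P(X,Y)=\bigl(x=y\ \text{ for all } x\in X,\ y\in Y\bigr).$$
This predicate is monotone and multilinear. It is $\Phi$-invariant, because $\mathcal P(\{a\},\{a\})$ and $\mathcal P(\{b\},\{b\})$ are true. Thus $N=\{a\}$ satisfies all the hypotheses of [KlMi15]. However, the only $\Phi$-invariant element is $H=\{a,b\}$, and $\mathcal P(H,H)$ is false.

Requiring endomorphisms to preserve the least element does not help. Adjoin a new least element $\mathbf 0$ fixed by $\Phi$, and declare $\mathcal P$ true whenever one of its arguments is $\mathbf 0$. Give $\mathbf 0$ codimension $3$ and the four old elements codimension $1$; conditions (C1)–(C4) hold. Now only $H=\mathbf 0$ satisfies assertions 1 and 2, and it violates assertion 5 because $f(1)=2$.

## 3. The theorem without the estimate

When $\Phi$ is a group of automorphisms, assertions 1–4 follow from a uniqueness statement that does not mention $\Phi$. Write $(Y_1,\dots,Y_t)\prec(X_1,\dots,X_t)$ if the tuples differ and $Y_k<X_k$ at the first place $k$ where they do.

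**Greatest-tuple theorem.** *If a monotone multilinear predicate $\mathcal P$ on a Noetherian lattice holds for some tuple, then there is a $\prec$-greatest tuple for which it holds.*

**Proof.** Among the tuples satisfying $\mathcal P$, choose one with $X_1$ maximal, then with $X_2$ maximal for this $X_1$, and so on. Let $(Y_1,\dots,Y_t)$ be another tuple satisfying $\mathcal P$, and let $k$ be the first place where the two differ. Monotonicity and linearity in the $k$th argument give
$$\mathcal P\bigl(X_1,\dots,X_{k-1},\ \sup(X_k,Y_k),\ \inf(X_{k+1},Y_{k+1}),\dots,\inf(X_t,Y_t)\bigr).$$
By the maximality of $X_k$, we have $Y_k<X_k$. $\blacksquare$

Apply this to the sublattice generated by $\Phi N$. The group $\Phi$ preserves this sublattice, the predicate and the order $\prec$, so it fixes the greatest tuple. Hence $H=\inf(X_1,\dots,X_t)$ satisfies assertions 1–4. This argument does not give assertion 5.

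The pattern used here is familiar: take a supremum in one place and infima in the others, and obtain invariance from the uniqueness of an extremal object. Compare the measuring argument of [ChD89] and, for a recent use of unique extremal elements in modular lattices, [PR26].
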